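\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Te}{T_{\mathrm{even}}}
\newcommand{\To}{T_{\mathrm{odd}}}

\begin{document}

\title[Counting multiplicative $k$-Sidon sets]{The number and typical structure of multiplicative $k$-Sidon sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_k(n)$ count the subsets of $\{1,\ldots,n\}$ in which $a_1\cdots a_k=b_1\cdots b_k$ has no solution in distinct elements. We prove that $S_k(n)=T(n)\cdot 2^{n^{1/2+\Theta(1/k)}}$, where $T(n)$ depends on $k$ only through its parity. For odd $k$ the count was previously known up to a factor $2^{o(\pi(n))}$. In that case $T(n)$ is a maximum over completely multiplicative functions $f\colon\N\to\{\pm1\}$, and for large $k$ almost every such set is governed by a single function $f$.

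Liu and Pach conjectured that, for odd $k$, the limits $\beta_k=\lim S_k(n)^{1/\pi(n)}$ all equal a constant obtained from the Liouville function. We disprove this for every odd $k\ge3$, and show that $5.2462<\beta_k<5.2464$. We also prove that the limits do coincide for all large odd $k$, and give a formula for their common value.
\end{abstract}

\maketitle

\section{Introduction}

For $k\ge2$, a set of positive integers is called \emph{multiplicative $k$-Sidon} if no $2k$ distinct elements of it satisfy $a_1\cdots a_k=b_1\cdots b_k$. The case $k=2$ goes back to Erd\H{o}s~\cite{Erd38,Erd69}. In general, the largest such subset of $[n]:=\{1,\ldots,n\}$ has about $\pi(n)$ elements for even $k$, and about $\pi(n)+\pi(n/2)$ elements for odd $k$~\cite{Pach15}.

We study the number $S_k(n)$ of these subsets, a problem that Cameron and Erd\H{o}s~\cite{CE} raised for $k=2$. Liu and Pach~\cite{LP} found the main term of $S_2(n)$ together with the order of the next term in the exponent. Their work determines $S_k(n)$ for every even $k$ up to a factor $2^{O(n^{3/4})}$. For odd $k$ they proved the much less precise estimate
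\begin{equation}\label{eq-LP}
S_k(n)=(\beta_k+o(1))^{\pi(n)},\qquad \beta_3\ge\beta_5\ge\beta_7\ge\cdots,
\end{equation}
in which $\beta_k$ is a supremum over a family of infinite graphs. They conjectured that the optimal graph is always given by the Liouville function, so that every $\beta_k$ equals one explicit constant $\beta^-$.

In this paper we disprove that conjecture. For large $k$ we identify the structure that does control $S_k(n)$, and determine $\log S_k(n)$ with an error close to $\sqrt n$.

\subsection{Main results}
A \emph{sign function} is a completely multiplicative function $f\colon\N\to\{\pm1\}$, which we extend multiplicatively to $\Q_{>0}$. For $x\ge1$ put
$$Z_f(x):=\big(1+|\{a\le x: f(a)=1\}|\big)\cdot\big(1+|\{a\le x:f(a)=-1\}|\big).$$
Call a prime $p$ \emph{large} if $\sqrt n<p\le n$. A set $A\subseteq[n]$ is \emph{$f$-split} if each of its elements has a large prime factor, and any two elements with the same large prime factor have different values of $f$. There are exactly $\prod_{p\text{ large}}Z_f(n/p)$ such sets. Define
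$$\Te(n):=\prod_{p\text{ large}}\big(\lfloor n/p\rfloor+1\big),\qquad \To(n):=\max_f\prod_{p\text{ large}}Z_f(n/p),$$
where $f$ ranges over all sign functions.

\begin{theorem}\label{thm-count}
There is an absolute constant $C$ with the following property. Let $k\ge2$, and let $T$ be $\Te$ or $\To$ according to the parity of $k$. Then, for all sufficiently large $n$,
$$T(n)\cdot2^{n^{1/2+1/(4k)}}\le S_k(n)\le T(n)\cdot 2^{n^{1/2+C/k}}.$$
The same bounds hold for the number of subsets of $[n]$ in which no $2k$ distinct elements multiply to a square.
\end{theorem}

The upper bound has content only when $k>2C$. We do not compute $C$, as it comes from a compactness argument. The proof also describes a typical set.

\begin{theorem}\label{thm-structure}
Let $k\ge3$ be odd, and let $C$ be as above. For all but $o(S_k(n))$ of the multiplicative $k$-Sidon sets $A\subseteq[n]$, there is a sign function $f$ such that $A$ becomes $f$-split after deleting at most $n^{1/2+C/k}$ elements.
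\end{theorem}

We turn to the growth constants. For a sign function $f$, let
$$\beta(f):=\prod_{K=1}^\infty Z_f(K)^{\frac1{K(K+1)}},\qquad\text{and put}\qquad \beta^*:=\max_f\beta(f).$$
The constant in the conjecture of Liu and Pach is $\beta^-=\beta(\lambda)$, where $\lambda$ is the Liouville function. Let $\psi$ be the sign function with $\psi(3)=-1$ and $\psi(a)\equiv a\pmod 3$ whenever $3\nmid a$.

\begin{theorem}\label{thm-beta}
For every odd $k\ge3$,
$$\beta^-<\beta(\psi)\le\beta^*\le\beta_k\le(1+2\cdot10^{-5})\beta(\psi),$$
and $5.2462<\beta_k<5.2464$. Moreover, $\beta_k=\beta^*$ for every sufficiently large odd $k$.
\end{theorem}

The range obtained in~\cite{LP} was $5.2366<\beta_k<5.2468$. Thus the conjectured value is wrong for every odd $k$, while the prediction of a common value is correct for all large odd $k$.

\subsection{Related results}
Sets in which no $2k$ elements multiply to a square were introduced by Erd\H{o}s, S\'ark\"ozy and S\'os~\cite{ESS}. For the extremal side of both problems, see~\cite{NV,Pach15,Pach19} and the recent paper of Chae, Yip and Yoo~\cite{CYY}. Error terms of the shape $n^{1/2+O(1/k)}$ appear in the work of Naor and Verstra\"ete~\cite{NV} on squares, and Lemma~\ref{lem-smooth} uses their idea of turning pairs of triples into edges of a graph.

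From Liu and Pach~\cite{LP} we take the encoding of a set by the ratios of elements sharing a large prime. Our lower bound combines their two constructions. The function $\psi$ is a modified Dirichlet character, of the kind studied by Borwein, Choi and Coons~\cite{BCC}.

The upper bound has two main ingredients. The first is a container lemma, in the spirit of~\cite{KW,BMS,ST}, whose containers are sets of rational numbers. We prove it with a parity version of the greedy spanner of Alth\"ofer, Das, Dobkin, Joseph and Soares~\cite{ADDJS}. The second is a rigidity result saying that the best container comes from a sign function. Approximate stability would lose a factor exponential in $\pi(n)$, so we need an exact comparison that holds across all scales.

\medskip
\noindent\textbf{Organisation of the paper.} Section~\ref{sec-prelim} collects tools and estimates $\beta(\psi)$. In Section~\ref{sec-count} we derive Theorems~\ref{thm-count} and~\ref{thm-structure} from the rigidity result, which is proved in Section~\ref{sec-rigid}. Theorem~\ref{thm-beta} is proved in Section~\ref{sec-beta}, and Section~\ref{sec-conclude} discusses what remains open.

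\section{Preliminaries}\label{sec-prelim}
The letters $p,p'$ always denote primes. Implied constants are absolute unless a subscript says otherwise, and $n$ is large in terms of $k$.

\subsection{Number theoretic tools}
Besides the Prime Number Theorem and its consequence $\sum_{p\ge x}p^{-2}\ll 1/(x\log x)$, we use two standard facts.

\begin{lemma}\label{lem-factor}
\textup{(i)} Every $a\in[n]$ without a large prime factor is a product of three positive integers, each at most $\sqrt n$.

\textup{(ii)} Every $a\le q^4$ whose prime factors are less than $q$ is a product of at most eight positive integers less than $q$.
\end{lemma}

\begin{proof}
Start from the prime factorisation, and keep merging two factors as long as their product stays in the permitted range. At the end, any two factors have product greater than $\sqrt n$ in~(i), and at least $q$ in~(ii). Four factors in~(i), or nine in~(ii), would make $a$ too large.
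\end{proof}

\begin{lemma}[Dickman~\cite{Dick}]\label{lem-dickman}
For $x\ge1$, there are $\gg x$ positive integers up to $x$ with no prime factor exceeding $x^{1/5}$.
\end{lemma}

\subsection{Graph theoretic tools}
By Mantel's theorem, a triangle-free graph on $K$ vertices has at most $\lfloor K^2/4\rfloor$ edges, with equality only for the balanced complete bipartite graph. We need three more results about cycles.

\begin{theorem}\label{thm-cycles}
Let $l\ge4$ be even.

\textup{(i) (Bondy and Simonovits~\cite{BS})} An $N$-vertex graph with no cycle of length $l$ has $O_l(N^{1+2/l})$ edges.

\textup{(ii) (Janzer~\cite{Jan})} The same bound holds for a properly edge-coloured $N$-vertex graph with no cycle of length $l$ whose edges have distinct colours.

\textup{(iii) (Erd\H{o}s's deletion argument~\cite{Erd59})} For large $N$, there is an $N$-vertex graph with $\gg_l N^{1+1/(l-1)}$ edges and no cycle of length at most $l$.
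\end{theorem}

\subsection{Sets of ratios}
For odd $h\ge3$, let $\cR_h$ be the family of sets $R\subseteq\Q_{>0}$ such that $R=R^{-1}$ and
$$r_1\cdots r_j\ne1\qquad\text{for all odd } j\le h\text{ and all } r_1,\ldots,r_j\in R.$$
The $r_i$ need not be distinct. Put $\cR_\infty:=\bigcap_h\cR_h$.

Given $R\in\cR_3$, let $G_R$ be the graph on $\N$ in which $a$ and $b$ are adjacent when $a/b\in R$. Write $G_R[x]$ for the subgraph induced on the integers up to $x$, and set
$$Z_R(x):=e(G_R[x])+\lfloor x\rfloor+1,\qquad \Phi(R):=\sum_{K=1}^\infty\frac{\log Z_R(K)}{K(K+1)}.$$
Call $A\subseteq[n]$ \emph{$R$-admissible} if every element has a large prime factor, and any two elements with the same large prime factor have their ratio in $R$. As $G_R$ is triangle-free, a large prime divides at most two elements of such a set. The number of $R$-admissible sets is therefore $\prod_{p\text{ large}}Z_R(n/p)$.

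A sign function $f$ gives the set $R_f:=\{r:f(r)=-1\}\in\cR_\infty$, for which $Z_{R_f}=Z_f$ and $\Phi(R_f)=\log\beta(f)$. We abbreviate $G_{R_f}$ to $G_f$. Suppose that $f(2)=-1$. The disjoint pairs $\{a,2a\}$ with $a$ odd show that $f$ takes each value at least $\lfloor(K+2)/4\rfloor$ times on $[K]$. So the two factors of $Z_f(K)$, which sum to $K+2$, are both at least $(K+2)/4$. This gives
\begin{equation}\label{eq-balance}
\tfrac3{16}(K+2)^2\le Z_f(K)\le\tfrac14(K+2)^2\qquad\text{if } f(2)=-1.
\end{equation}

In the product topology, each $\cR_h$ is compact, and so is the set of sign functions. The series for $\Phi$ converges uniformly, so $\Phi$ is continuous and the maximum defining $\beta^*$ is attained.

\begin{lemma}\label{lem-pnt}
Uniformly for $R\in\cR_3$, we have $\sum_{p\text{ large}}\log Z_R(n/p)=(\Phi(R)+o(1))\pi(n)$. In particular, $\To(n)=(\beta^*+o(1))^{\pi(n)}$.
\end{lemma}

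\begin{proof}
For fixed $K$, there are $(1+o(1))\pi(n)/(K(K+1))$ primes with $\lfloor n/p\rfloor=K$. The large primes with $2^j\le n/p<2^{j+1}$ contribute $O((j+1)2^{-j}\pi(n))$ to the sum, so the tail is uniformly small.
\end{proof}

\subsection{Estimating the constant $\beta(\psi)$}
Mantel's theorem gives $Z_R(K)\le\mu_K:=\lfloor(K+2)^2/4\rfloor$ for $R\in\cR_3$. We say that $R$ is \emph{tight at $K$} if equality holds. Put
$$\beta^+:=\prod_{K=1}^\infty\mu_K^{\frac1{K(K+1)}},\qquad \Delta_K:=\frac1{K(K+1)}\log\frac{\mu_K}{\mu_K-1}.$$
The sequence $\Delta_K$ is decreasing, and
\begin{equation}\label{eq-loss}
\log\beta^+-\Phi(R)\ge\sum_{K:\ R\text{ is not tight at }K}\Delta_K.
\end{equation}
We will need the values
$$\Delta_9=\frac{\log\frac{30}{29}}{90}\approx3.767\cdot10^{-4},\qquad \Delta_{10}+\Delta_{16}=\frac{\log\frac{36}{35}}{110}+\frac{\log\frac{81}{80}}{272}\approx3.018\cdot10^{-4}.$$

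\begin{lemma}\label{lem-psi}
We have $\log\beta^+-\log\beta(\psi)<\Delta_{10}+\Delta_{16}+1.6\cdot10^{-5}<\Delta_9$.
\end{lemma}

\begin{proof}
Let $F(K):=\sum_{a\le K}\psi(a)$, so that $4Z_\psi(K)=(K+2)^2-F(K)^2$. The integers $a\le K$ exactly divisible by $3^j$ contribute $(-1)^j$ to $F(K)$ if $\lfloor K/3^j\rfloor\equiv1\pmod3$, and $0$ otherwise. Hence, if $K=\sum_jd_j3^j$ in base $3$, then
$$F(K)=\sum_{j:\ d_j=1}(-1)^j.$$

For $K\le80$ this gives $|F(K)|\le1$, and so $Z_\psi(K)=\mu_K$, unless
$$K\in\{10,16,30,32,48,50,64,70\}.$$
At these eight values $|F(K)|=2$ and $Z_\psi(K)=\mu_K-1$. The sum of $\Delta_K$ over the last six of them is less than $10^{-5}$.

For $9^j\le K<9^{j+1}$ with $j\ge2$, we have $|F(K)|\le j+1$, and thus
$$\log\frac{\mu_K}{Z_\psi(K)}\le\frac{F(K)^2}{(K+2)^2-F(K)^2}\le\frac{(j+1)^2}{(K-1)(K+2)}.$$
After dividing by $K(K+1)$ and telescoping, the terms with $K\ge81$ contribute at most
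$$\sum_{j\ge2}\frac{(j+1)^2}{3(9^{3j}-9^j)}<6\cdot10^{-6}$$
to $\log\beta^+-\log\beta(\psi)$. The lemma follows.
\end{proof}

\section{Proofs of Theorems~\ref{thm-count} and~\ref{thm-structure}}\label{sec-count}
A set in which no $2k$ distinct elements multiply to a square is multiplicative $k$-Sidon. It is therefore enough to prove the lower bound for sets of the first kind, and the upper bound for sets of the second kind.

\subsection{Lower bound}
By Theorem~\ref{thm-cycles}(iii), there is a graph on the primes in $(\sqrt n/2,\sqrt n]$ with at least $n^{1/2+1/(4k-2)-o(1)}$ edges and no cycle of length at most $2k$. Let $E$ be the set of products $pp'$ over its edges.

For even $k$, form a set $A\subseteq[n]$ by taking at most one multiple of each prime $p>2\sqrt n$. For odd $k$, fix a sign function $f$ attaining $\To(n)$, and let $A$ be any $f$-split set whose large primes exceed $2\sqrt n$. In either case there are at least $T(n)\,n^{-\pi(2\sqrt n)}=T(n)2^{-O(\sqrt n)}$ choices for $A$.

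Suppose that $2k$ distinct elements of $A\cup E$ multiply to a square. No prime in $(\sqrt n/2,\sqrt n]$ divides an element of $A$. So the elements taken from $E$ form a subgraph with at most $2k$ edges and all degrees even, which must be empty. The $2k$ elements thus lie in $A$, and each large prime divides an even number of them. For even $k$ this is impossible. For odd $k$ they form $k$ pairs with opposite signs, so $f$ takes the value $(-1)^k=-1$ at a square, which is also impossible.

Counting the sets $A\cup E'$ with $E'\subseteq E$ proves the lower bound.

\subsection{Upper bound}
We first delete a few elements, so that the rest have large prime factors and no large prime is used more than twice. We then show that the remaining set is close to being $R$-admissible, for some $R$ from a short list. Finally we compare $R$ with a sign function.

We may assume that $k\ge7$. An \emph{$l$-relation} is a set of $2l$ positive integers that splits into two $l$-element sets with equal products. Multiplying two such equations and cancelling gives the following observation.

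\medskip
\noindent$(\ast)$ \emph{If an $l$-relation and an $l'$-relation have exactly one common element, then their symmetric difference is an $(l+l'-1)$-relation.}
\medskip

Put $m:=\lceil n^{1/2+3/k}\rceil$. Call $l$ \emph{usable} if it is even and $(k-1)/2\le l\le k$. A usable $l$ satisfies $l\ge4$ and $1/l<3/k$. An even $k$ is itself usable, and an odd $k$ can be written as $l+l'-1$ with $l$ and $l'$ usable.

\subsubsection{Removing exceptional elements}

\begin{lemma}\label{lem-pairs}
Let $l$ be usable. Among any $m$ disjoint pairs of the form $\{ua,ub\}$, with $u\in\N$ and distinct positive integers $a,b\le\sqrt n$, there are $l$ pairs whose union is an $l$-relation.
\end{lemma}

\begin{proof}
Represent each pair by an edge $\{a,b\}$ of a multigraph on the integers up to $\sqrt n$. If there are $l/2$ edge-disjoint cycles of length two, take them. Otherwise deleting fewer than $l$ edges leaves a simple graph, which has a cycle of length $l$ by Theorem~\ref{thm-cycles}(i). In both cases we have $l$ edges forming a union of cycles. When these are oriented cyclically, the ratios $ua/(ub)$ multiply to~$1$.
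\end{proof}

\begin{lemma}\label{lem-smooth}
Let $l$ be usable. Any $3m$ elements of $[n]$ without large prime factors contain an $l$-relation.
\end{lemma}

\begin{proof}
Using Lemma~\ref{lem-factor}(i), fix for each element a factorisation $xyz$ with $x,y,z\le\sqrt n$. Take a maximal family of disjoint pairs of elements whose factorisations agree in two coordinates. By Lemma~\ref{lem-pairs}, we may assume that it has fewer than $m$ pairs, and we delete them. Each remaining element is then determined by any two of its coordinates.

By pigeonholing, there are powers of two $X_1,X_2,X_3$ and a set $D$ of $\gg m/(\log n)^3$ remaining elements whose $i$-th coordinates lie in $[X_i,2X_i)$ for $i=1,2,3$. Note that $X_1X_2X_3\le n$ and $X_3\le\sqrt n$.

Build a bipartite graph whose two classes are copies of the set of integer points in $[X_1,2X_1)\times[X_2,2X_2)$. For each ordered pair of distinct elements $xyz,\ x'y'z$ of $D$ with the same third coordinate, join $(x,y')$ on the left to $(x',y)$ on the right by an edge of colour $z$. Since two coordinates determine an element, the graph is simple and the colouring is proper.

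The graph has at most $2n/X_3$ vertices. By convexity it has at least
$$\frac{|D|^2}{X_3}-|D|\ge\frac{n^{1+6/k-o(1)}}{X_3}$$
edges. As $2/l<6/k$, Theorem~\ref{thm-cycles}(ii) gives a cycle of length $l$ with distinct colours. Its edges involve $2l$ distinct elements of $D$.

Give each vertex $(u,v)$ the value $u/v$. The ratio $xyz/(x'y'z)$ belonging to an edge equals the value of its left end divided by the value of its right end. So the two perfect matchings of the cycle have the same product of ratios, and clearing denominators gives an $l$-relation.
\end{proof}

\begin{lemma}\label{lem-clean}
From any multiplicative $k$-Sidon set $A\subseteq[n]$ one can delete $O_k(m)$ elements so that every remaining element has a large prime factor, and every large prime divides at most one remaining element if $k$ is even, and at most two if $k$ is odd.
\end{lemma}

\begin{proof}
For even $k$, apply Lemma~\ref{lem-smooth} with $l=k$ to the elements without a large prime factor. Apply Lemma~\ref{lem-pairs} to a maximal family of disjoint pairs sharing a large prime, and delete all these elements.

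Let $k$ be odd, and write $k=l+l'-1$ with $l,l'$ usable. Suppose that $(6l+3)m$ elements of $A$ have no large prime factor. Repeated use of Lemma~\ref{lem-smooth} gives $3m$ disjoint $l$-relations among them. Choose one element from each. The chosen elements contain an $l'$-relation, which meets one of the $l$-relations in exactly one element. By $(\ast)$, the set $A$ contains a $k$-relation, a contradiction.

Next take a maximal family of disjoint triples $(pa,pb,pc)$ of distinct elements of $A$, with $p$ large. Suppose that it has at least $(l+1)m$ members. By Lemma~\ref{lem-pairs}, we can find $m$ disjoint groups of $l$ triples such that, in each group, the pairs $\{pa,pb\}$ form an $l$-relation. Choose one triple from each group. Some $l'$ of the pairs $\{pb,pc\}$ from the chosen triples form an $l'$-relation. It meets the $l$-relation of any group it uses in the single element $pb$, and $(\ast)$ again gives a contradiction.

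It remains to delete the triples and the elements without a large prime factor.
\end{proof}

For even $k$, this already gives $S_k(n)\le \Te(n)\,n^{O_k(m)}$, as required. From now on $k$ is odd.

\subsubsection{Choosing a set of ratios}
The ratios that occur in a multiplicative $k$-Sidon set need not form a member of $\cR_h$, and there are too many possible sets of ratios for a union bound. The next lemma deals with both difficulties.

\begin{lemma}\label{lem-container}
Let $h\ge3$ and $k\ge6h$ be odd, and put $m_1:=n^{1/2+4h/k}$. There is a family $\cC\subseteq\cR_h$ of size $n^{O_k(m_1)}$ such that every multiplicative $k$-Sidon set $A\subseteq[n]$ becomes $R$-admissible, for some $R\in\cC$, after deleting $O_k(m_1)$ elements.
\end{lemma}

\begin{proof}
Let $t$ be the largest odd integer not exceeding $k/(2h)$. Then $t\ge3$ and $t+1\ge k/(4h)$. Consider simple graphs $H_1,\ldots,H_h$ on the integers up to $\sqrt n$, none of which has a cycle of length $t+1$. By Theorem~\ref{thm-cycles}(i) each has $O_k(m_1)$ edges, so there are $n^{O_k(m_1)}$ such tuples. Define $R(H_1,\ldots,H_h)$ to be the set of ratios $a/b$ such that, in every $H_i$, the vertices $a$ and $b$ are joined by a path of odd length at most $t$. Let $\cC$ consist of those sets $R(H_1,\ldots,H_h)$ that lie in $\cR_h$. In particular, $\emptyset\in\cC$.

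Given $A$, first delete the elements provided by Lemma~\ref{lem-clean}. Let $H$ be the multigraph with one edge $\{a,b\}$ for each large prime $p$ that has two remaining multiples $pa,pb$. Different edges correspond to disjoint pairs of elements. If $H$ has fewer than $m+k$ edges, delete all these pairs and take $R=\emptyset$.

Assume that $H$ has at least $m+k$ edges. Then
\begin{equation}\label{eq-no-odd}
\text{for odd $j\le k/2$, no $j$ of the pairs form a $j$-relation.}
\end{equation}
Indeed, $k-j$ is usable, so the other pairs contain a $(k-j)$-relation by Lemma~\ref{lem-pairs}. The union of the two relations would be a $k$-relation.

We choose edge-disjoint subgraphs $H_1,\ldots,H_h$ of $H$ one after another. To form $H_i$, start with no edges and go through the edges not used so far. Add $\{a,b\}$ unless the current $H_i$ already has a path from $a$ to $b$ of odd length at most $t$. The resulting graph is simple and has no cycle of length $t+1$, since the last edge of such a cycle would not have been added.

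Put $R:=R(H_1,\ldots,H_h)$, and delete the $O_k(m_1)$ pairs that correspond to edges of the $H_i$. Every other edge was rejected in all $h$ rounds, so its ratio lies in $R$. It remains to check that $R\in\cR_h$, and clearly $R=R^{-1}$.

Suppose that $r_1\cdots r_s=1$, where $r_i\in R$ and $s\le h$ is odd. For each $i$, choose in $H_i$ a path of odd length at most $t$, from $a_i$ to $b_i$ say, with $a_i/b_i=r_i$. These paths are edge-disjoint, and their total length $j$ is odd and at most $ht\le k/2$. The ratios of their oriented edges multiply to $r_1\cdots r_s=1$. This contradicts~\eqref{eq-no-odd}.
\end{proof}

\subsubsection{Completing the count}
Given $R\in\cR_3$ and a sign function $f$, call a pair of integers \emph{bad} if it is an edge of $G_R$ but not of $G_f$. Call it \emph{missing} if it is an edge of $G_f$ but not of $G_R$. Let $B(x)$ and $M(x)$ count the bad and the missing pairs of integers up to $x$. The following is our rigidity result.

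\begin{proposition}\label{prop-rigid}
There are absolute constants $\delta>0$ and $h\ge3$, with $h$ odd, such that the following holds for all large $n$. For every $R\in\cR_h$ there is a sign function $f$ with
$$\prod_{p\text{ large}}\big(Z_R(n/p)+\delta B(n/p)\big)\le\To(n)\cdot2^{O(\sqrt n)}.$$
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm-structure} and of the upper bound in Theorem~\ref{thm-count}]
Take $h,\delta$ from Proposition~\ref{prop-rigid} and set $C:=6h$. For $k<6h$ both statements are trivial, and the case of even $k$ was treated above. So let $k\ge6h$ be odd.

By Lemma~\ref{lem-container}, a multiplicative $k$-Sidon set is specified by a member $R$ of $\cC$, a set of $O_k(m_1)$ deleted elements, and an $R$-admissible set. The proposition bounds the number of $R$-admissible sets. Therefore
$$S_k(n)\le n^{O_k(m_1)}\cdot\To(n)\cdot2^{O(\sqrt n)}\le\To(n)\cdot2^{n^{1/2+5h/k}}.$$

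For each $R\in\cC$, fix $f$ as in the proposition. The product in the proposition counts each $R$-admissible set with weight $(1+\delta)^s$, where $s$ is the number of large primes having two multiples of the same sign in the set. Put $s_0:=\frac12n^{1/2+C/k}$. The number of multiplicative $k$-Sidon sets whose admissible part has $s\ge s_0$ is at most
$$(1+\delta)^{-s_0}\cdot\To(n)\cdot2^{n^{1/2+5h/k}}=o(\To(n)),$$
which is $o(S_k(n))$ by the lower bound. Each of the other sets becomes $f$-split after deleting at most $s_0+O_k(m_1)\le n^{1/2+C/k}$ elements.
\end{proof}

\section{Proof of Proposition~\ref{prop-rigid}}\label{sec-rigid}
We first show that a set of ratios which follows a sign function on a long initial segment gains nothing by deviating later. We then show that every nearly optimal set of ratios has such an initial segment.

\subsection{A local comparison}
Give a pair $\{a,b\}$ of distinct positive integers the weight $\max(a,b)^{-3}$, and let $w(\cdot)$ denote the total weight of a set of pairs. The pairs with $\max(a,b)>x$ have total weight $O(1/x)$. Write $\cB$ and $\cM$ for the sets of all bad and all missing pairs.

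\begin{lemma}\label{lem-local}
For every $\eps>0$ there is an integer $q_0\ge2$ with the following property. Let $R\in\cR_{601}$, and suppose that $2\in R$ and $G_R[q_0]=G_g[q_0]$ for some sign function $g$. Then there is a sign function $f$ with $f(2)=-1$ for which $w(\cB)\le\eps\, w(\cM)$.
\end{lemma}

\begin{proof}
Suppose first that each $G_R[K]$ equals $G_g[K]$ for some sign function $g$. The values of $g$ on $[K]$ are determined by the neighbours of $1$, so these functions are compatible. Hence $G_R=G_f$ for a single $f$, and there are no bad pairs.

Otherwise let $q>q_0$ be the least integer for which $G_R[q]$ is not of this form, and choose $g$ with $G_R[q-1]=G_g[q-1]$. Then $g(2)=-1$. Put $Q:=q^4$, and call a positive rational \emph{smooth} if it involves only primes less than $q$.

\medskip
\noindent\textbf{Step 1: defining $f$.} We define $f$ on the primes in three rounds. Say that a rational $s$, at which $f$ is already defined, is \emph{$L$-certified} if it is a product of $j\le L$ elements of $R$ with $(-1)^j=f(s)$. This property is preserved by inversion, and the values of $L$ add under multiplication. Since $R\in\cR_{601}$,
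\begin{equation}\label{eq-cert}
\text{every $600$-certified $r\in R$ has $f(r)=-1$.}
\end{equation}

In the first round, set $f(p):=g(p)$ for $p<q$. Let $u<q$ be a positive integer. If $f(u)=-1$, then $u\in R$. If $f(u)=1$, then $u=(u/2)\cdot2$ with both factors in $R$. By Lemma~\ref{lem-factor}(ii), every smooth integer up to $Q$ is therefore $16$-certified.

In the second round, consider each prime $p\in[q,Q]$ for which some edge $\{a,b\}$ of $G_R[Q]$ has $a/b=ps$ with $s$ smooth. Fix one such edge and set $f(p):=-f(s)$. Here $s$ is the quotient of the smooth parts of $a$ and $b$, so $p=(a/b)s^{-1}$ is $33$-certified.

Let $U$ be the set of primes in $[q,Q]$ at which $f$ is still undefined. An integer up to $Q$ has at most four prime factors that are at least $q$, counted with multiplicity. So for $a,b\le Q$, the part of $a/b$ composed of primes outside $U$ is $296$-certified, since $32+8\cdot33=296$.

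In the third round, consider each $p\in U$ for which some edge $\{a,b\}$ of $G_R[Q]$ has $a/b=ps$ with $s$ involving no prime of $U$. Fix one such edge and set $f(p):=-f(s)$. Then $p$ is $297$-certified. At all remaining primes set $f(p):=1$.

Let $\{a,b\}$ be an edge of $G_R[Q]$, and suppose that the part of $a/b$ composed of primes in $U$ is $1$, $p$ or $p^{-1}$. In the last two cases $p$ was treated in the third round. So $a/b$ is $593$-certified, and the edge is not bad by~\eqref{eq-cert}. We have proved the following.

\medskip
\noindent$(\dagger)$ \emph{If $a,b\le Q$ and $\{a,b\}$ is bad, then $ab$ has at least two prime factors in $U$, counted with multiplicity.}

\medskip
\noindent\textbf{Step 2: missing pairs.} By $(\dagger)$ there is no bad pair in $[q]$. Since $G_R[q]\ne G_f[q]$, some pair in $[q]$ is missing, and $w(\cM)\ge q^{-3}$.

Let $p\in U$. As $p$ was not treated in the second round, it is not adjacent in $G_R$ to any smooth $b<p$. Since $(p/2)^{1/5}<q$, Lemma~\ref{lem-dickman} gives $\gg p$ smooth integers $b'\le p/2$. For each of them, one of $b'$ and $2b'$ has sign $-f(p)$. Thus $p$ is the larger entry of $\gg p$ missing pairs. Altogether,
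\begin{equation}\label{eq-missing}
w(\cM)\gg q^{-3}+\sum_{p\in U}p^{-2}.
\end{equation}

\noindent\textbf{Step 3: bad pairs.} For $d\le d'$, consider the pairs with one entry divisible by $d$ and the other divisible by $d'$. At most $x^2/(dd')$ of them have both entries at most $x$, and none do if $x<d'$. Summing over dyadic ranges shows that their total weight is $O(1/(dd'^2))$.

By $(\dagger)$, every bad pair in $[Q]$ is of this type, with $(d,d')=(p,p')$ or $(d,d')=(1,pp')$ for some primes $p\le p'$ in $U$. The pairs not contained in $[Q]$ have weight $O(q^{-4})$. Hence, by~\eqref{eq-missing},
$$w(\cB)\ll q^{-4}+\sum_{p\in U}\frac1p\sum_{p'\ge p}\frac1{p'^2}\ll q^{-4}+\frac1{\log q}\sum_{p\in U}\frac1{p^2}\ll\frac{w(\cM)}{\log q}.$$
The implied constants are absolute, so it suffices to take $q_0$ large.
\end{proof}

\subsection{Sets with no odd relation}
A member of $\cR_\infty$ need not be contained in any $R_f$; for example, it may contain $4$. The optimal members, however, do come from sign functions.

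\begin{lemma}\label{lem-limit}
If $R$ maximises $\Phi$ on $\cR_\infty$, then $R=R_f$ for a sign function $f$ with $f(2)=-1$. In particular, the maximum equals $\log\beta^*$.
\end{lemma}

\begin{proof}
No product of an odd number of elements of $R$ equals $1$. So there is a homomorphism from the group generated by $R$ to $\{\pm1\}$ that sends every element of $R$ to $-1$. As the unit circle is a divisible group, this extends to a homomorphism $\chi$ from $\Q_{>0}$ to the unit circle. The set $\chi^{-1}(-1)$ contains $R$ and lies in $\cR_\infty$, so it equals $R$ by maximality.

Since $\Phi(R)\ge\log\beta(\psi)$, Lemma~\ref{lem-psi} and~\eqref{eq-loss} show that $R$ is tight at $2$ and at $3$. Hence $\chi(2)=-1$ and $\chi(3)=\pm1$. We must show that $\chi$ is real. Suppose not, and let $q\ge5$ be the least prime with $\chi(q)\ne\pm1$.

Define a sign function by $f(p):=\chi(p)$ if $\chi(p)$ is real, and $f(p):=\tau\operatorname{sgn}\operatorname{Im}\chi(p)$ otherwise. Choose $\tau\in\{\pm1\}$ so that $f(b)\ne f(q)$ for at least half of the positive integers $b<q$.

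An integer $a<q^2$ has at most one prime factor at which $\chi$ is not real, counted with multiplicity. So $f(a)=\chi(a)$ if $\chi(a)$ is real, and $f(a)=\tau\operatorname{sgn}\operatorname{Im}\chi(a)$ otherwise. It follows that $G_R[K]\subseteq G_f[K]$ for $K<q^2$. Moreover, $q$ has no smaller neighbour in $G_R$, and at least $(q-1)/2$ smaller neighbours in $G_f$. Thus, for $q\le K<q^2$,
$$\log\frac{Z_f(K)}{Z_R(K)}\ge\frac{Z_f(K)-Z_R(K)}{Z_f(K)}\ge\frac{2(q-1)}{(K+2)(K+3)}.$$
For $K\ge q^2$ the same logarithm is at least $-\log(4/3)$, by~\eqref{eq-balance} and Mantel's theorem. Dividing by $K(K+1)$ and telescoping, we get
$$\Phi(R_f)-\Phi(R)\ge\frac{2(q-1)}3\left(\frac1{q(q+1)(q+2)}-\frac1{q^6}\right)-\frac{\log(4/3)}{q^2}.$$
As $q\ge5$, the right-hand side is at least $q^{-2}\left(\frac{20}{63}-\frac2{375}-\log\frac43\right)>0$. This contradicts the choice of $R$.
\end{proof}

\subsection{Completing the proof}
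For a sign function $f$ with $f(2)=-1$ and $a\in\N$, put
$$W(a):=\sum_{\sqrt n<p\le n/a}\frac1{Z_f(n/p)}.$$
By~\eqref{eq-balance} and the Prime Number Theorem, there are absolute constants $c_1,c_2>0$ such that
\begin{equation}\label{eq-W}
W(a)\le c_2\frac{\pi(n)}{a^3}\quad\text{for all }a,\qquad W(a)\ge c_1\frac{\pi(n)}{a^3}\quad\text{for }a\le\frac{\sqrt n}2.
\end{equation}
For the second bound, use the primes in $(n/(2a),n/a]$. Let $q_0$ be given by Lemma~\ref{lem-local} with $\eps:=c_1/(2c_2)$.

We claim that there are $\eta>0$ and an odd $h\ge601$ such that every $R\in\cR_h$ with $\Phi(R)\ge\log\beta^*-\eta$ satisfies the hypotheses of Lemma~\ref{lem-local}. If not, take a convergent sequence of counterexamples with $h\to\infty$ and $\eta\to0$. Its limit lies in $\cR_\infty$, and the value of $\Phi$ there is at least $\log\beta^*$. By Lemma~\ref{lem-limit}, the limit is $R_g$ for a sign function $g$ with $g(2)=-1$. So all late terms of the sequence induce the graph $G_g[q_0]$ on $[q_0]$, a contradiction.

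Fix such $h$ and $\eta$, put $\delta:=\min(1,\eta/2)$, and let $R\in\cR_h$. If $\Phi(R)<\log\beta^*-\eta$, then any sign function will do. Indeed, $B\le Z_R$, so Lemma~\ref{lem-pnt} gives
$$\sum_{p\text{ large}}\log\big(Z_R(n/p)+\delta B(n/p)\big)\le(\Phi(R)+\delta+o(1))\pi(n)\le\log\To(n).$$

Otherwise take $f$ from Lemma~\ref{lem-local}. Since $Z_R=Z_f+B-M$, we have
\begin{align*}
\sum_{p\text{ large}}\log\frac{Z_R(n/p)+\delta B(n/p)}{Z_f(n/p)}
&\le\sum_{p\text{ large}}\frac{2B(n/p)-M(n/p)}{Z_f(n/p)}\\
&=2\sum_{e\in\cB}W(\max e)-\sum_{e\in\cM}W(\max e)\\
&\le\pi(n)\left(2c_2w(\cB)-c_1w(\cM)+O(n^{-1/2})\right).
\end{align*}
The last step uses~\eqref{eq-W} and the fact that the pairs $e$ with $\max e>\sqrt n/2$ have total weight $O(n^{-1/2})$. By the choice of $\eps$, the final expression is at most $O(\sqrt n)$. As $\prod_{p\text{ large}}Z_f(n/p)\le\To(n)$, this proves Proposition~\ref{prop-rigid}.\qed

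\section{Proof of Theorem~\ref{thm-beta}}\label{sec-beta}
Theorem~\ref{thm-count} and Lemma~\ref{lem-pnt} give $\beta_k\ge\beta^*\ge\beta(\psi)$ for every odd $k\ge3$. If $k>2C$, then $n^{1/2+C/k}=o(\pi(n))$, so they also give $\beta_k=\beta^*$.

\subsection{Comparison with the Liouville function}
We have $\sum_{a\le8}\lambda(a)=-2$, so $R_\lambda$ is not tight at $8$. By~\eqref{eq-loss} and Lemma~\ref{lem-psi},
$$\log\beta^-\le\log\beta^+-\Delta_8<\log\beta^+-\Delta_9<\log\beta(\psi).$$

\subsection{Numerical bounds}
Liu and Pach~\cite{LP} proved that $\beta_3$ is the supremum of
$$\prod_{K\ge1}(e(G[K])+K+1)^{\frac1{K(K+1)}}$$
over the graphs $G$ on $\N$ in which no three edge ratios, distinct or not, satisfy $r_1r_2=r_3$. Each such graph is contained in $G_R$ for some $R\in\cR_3$. Together with~\eqref{eq-LP}, this gives $\log\beta_k\le\max_{R\in\cR_3}\Phi(R)$. We claim that
\begin{equation}\label{eq-upper}
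\Phi(R)\le\log\beta^+-\Delta_{10}-\Delta_{16}\qquad\text{for every }R\in\cR_3.
\end{equation}

Since $\Delta_9>\Delta_{10}+\Delta_{16}$, we may assume by~\eqref{eq-loss} that $R$ is tight at every $K\le9$. Put $\sigma(a):=-1$ if $a\in R$, and $\sigma(a):=1$ otherwise. If $R$ is tight at an even $K$, then $G_R[K]$ is a balanced complete bipartite graph whose classes are the level sets of $\sigma$. Also, $ab$ is adjacent to $b$ exactly when $a\in R$. For such $K$ we therefore have
$$\sum_{a\le K}\sigma(a)=0,\qquad\text{and}\qquad\sigma(ab)=\sigma(a)\sigma(b)\ \text{ whenever } ab\le K.$$

Taking $K=2,4,6$ gives $\sigma(2)=\sigma(3)=\sigma(5)=-1$. As $R$ is tight at $8$, tightness at $10$ would force both $\sigma(9)+\sigma(10)=0$ and $\sigma(9)=\sigma(10)=1$. Similarly, tightness at both $14$ and $16$ would force $\sigma(15)+\sigma(16)=0$ and $\sigma(15)=\sigma(16)=1$. So $R$ fails to be tight at $10$ and at one of $14$ and $16$. This proves~\eqref{eq-upper}.

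Combining~\eqref{eq-upper} with Lemma~\ref{lem-psi}, we see that $\log\beta(\psi)$ and $\log\beta_k$ both lie in the interval of length $1.6\cdot10^{-5}$ whose right end is $\log\beta^+-\Delta_{10}-\Delta_{16}$. Hence $\beta_k\le(1+2\cdot10^{-5})\beta(\psi)$. Finally, summation by parts gives
$$\log\beta^+=\sum_{j=1}^\infty\left(\frac1{2j-1}+\frac1{2j}\right)\log\left(1+\frac1j\right),$$
which equals $1.65783$ to five decimal places. It follows that $5.2462<\beta_k<5.2464$.\qed

\section{Concluding remarks}\label{sec-conclude}
We have proved that $\beta_k=\beta^*$ only for large odd $k$. For the remaining odd $k$, Theorem~\ref{thm-beta} places $\beta_k$ within a factor $1+2\cdot10^{-5}$ of $\beta^*$. By~\eqref{eq-LP}, equality for all of them would follow from $\beta_3=\beta^*$, and this is the natural corrected form of the conjecture of Liu and Pach. Our argument does not reach it, because Lemma~\ref{lem-local} needs long relations and a long initial segment. We also do not identify a sign function attaining $\beta^*$, and we do not claim that $\psi$ is one.

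It would be interesting to find the exact exponent of the lower order term in Theorem~\ref{thm-count}. Our lower bound works with any graph of girth greater than $2k$, so this question is linked to the extremal problem for graphs of large girth.

\end{document}
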